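\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{question}[Th]{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Quasim\"obius images of uniform domains:\\ sharp bounds and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
We find the optimal bound for the uniformity constant of a locally quasiconvex domain that is quasim\"obius to a uniform domain, and answer two questions of Xie. We also characterize, with no quasiconvexity assumption, the doubling domains that are quasim\"obius to uniform domains. For this we prove that every complete doubling space of bounded turning is quasisymmetric to a geodesic space.}

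\vspace{3mm}
\noindent
{\small {\bf Mathematics Subject Classification (2020).} 30L10, 30C65.}

\section{Introduction}\label{s1}

This paper concerns two problems: how much a quasim\"obius map can increase the uniformity constant of a domain, and which domains are quasim\"obius images of uniform domains.

A \emph{domain} is an open connected subset $\Omega$ of a complete metric space, with $\p\Omega\ne\emptyset$. We write $|x-y|$ for distance, $\ell$ for length, and $d(x)=\dist(x,\p\Omega)$. The domain is \emph{$Q$-quasiconvex} if all $y_1,y_2\in\Omega$ are joined in $\Omega$ by a path of length at most $Q|y_1-y_2|$. For $0<\lambda\le1$ it is \emph{$(\lambda,Q)$-quasiconvex} if this is required only when $y_1,y_2$ lie in a common ball $B(x,\lambda d(x))$, $x\in\Omega$. The other standard notions are recalled in Section \ref{s2}.

Xie \cite{X} proved that, in proper spaces, a $(\lambda,c_2)$-quasiconvex domain which is quasim\"obius to a uniform domain is uniform. He controlled the constant when the domain is unbounded, or when its ambient space is quasiconvex and annular convex (see also \cite{HSX}). He showed that in general there is no control, and asked whether there is one for bounded quasiconvex domains. Set
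\[
R(\Omega)=\frac{\diam\Omega}{\diam\p\Omega}\in[1,\infty]
\]
if $\Omega$ is bounded, and $R(\Omega)=1$ otherwise. Our first result is the sharp form of Xie's theorem.

\begin{Th}\label{main}
Let $f:\Omega_1\to\Omega_2$ be an $\eta$-quasim\"obius homeomorphism from a $c_1$-uniform domain onto a $(\lambda,c_2)$-quasiconvex domain. Then $\Omega_2$ is uniform. If $R=R(\Omega_2)$ is finite, then with $C=C(\eta,c_1,c_2,\lambda)$:\newline
(1) $\Omega_2$ is $CR$-uniform;\newline
(2) if $\Omega_2$ is $Q$-quasiconvex, then it is $C\sqrt{QR}$-uniform.
\end{Th}

Both bounds are attained up to constant factors, the second in the whole range $1\le Q\le R$, by M\"obius maps between subsets of the plane. For $R=\infty$ there is no bound, even in terms of $Q$. In particular, both questions at the end of \cite{X} have negative answers. See Section \ref{s6}.

Invariance of uniformity goes back to Gehring and Martio \cite{GM} in Euclidean spaces and to V\"ais\"al\"a \cite{V3} in Banach spaces. Buckley, Herron and Xie \cite{BHX} treated metric inversions. Li, Ponnusamy and Zhou \cite{LPZ} obtained invariance results without local compactness, and constants depending on the ratio $R$ occur in related results of \cite{BHX} and \cite{Z}. What is new in Theorem \ref{main} is the optimal dependence on $R$ and $Q$.

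The snowflaked disk shows that Theorem \ref{main} fails without quasiconvexity \cite{X}. Our second result identifies what remains. A path $\gamma$ in $\Omega$ from $x$ to $y$ is a \emph{$K$-cigar}, $K\ge1$, if
\begin{gather}
\diam\gamma\le K|x-y|,\label{turn}\\
|z-x|\wedge|z-y|\le K\,d(z)\quad\text{for all }z\in\gamma,\label{cig}
\end{gather}
where $\wedge$ denotes the minimum. We call $\Omega$ \emph{weakly $K$-uniform} if any two of its points are joined by a $K$-cigar. Conditions of this kind come from Martio \cite{M} and V\"ais\"al\"a \cite{V2}. They do not require any curve to be rectifiable.

\begin{Th}\label{conv}
(1) A domain that is quasim\"obius to a weakly uniform domain is weakly uniform.\newline
(2) Let $\Omega$ be $N$-doubling and weakly $K$-uniform. Then $\overline\Omega$ has a geodesic metric, $\eta$-quasisymmetric to the given one, in which $\Omega$ is $c$-uniform. Here $\eta$ and $c$ depend only on $N$ and $K$.

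Hence a doubling domain is quasim\"obius to a uniform domain if and only if it is weakly uniform.
\end{Th}

Doubling cannot be omitted (Example \ref{ex2}). The main step is the following theorem. A space has \emph{$K$-bounded turning} if any two points $x,y$ are joined by a path satisfying \eqref{turn}.

\begin{Th}\label{geo}
Let $X$ be a complete $N$-doubling space of $K$-bounded turning. Then there is a geodesic metric $\rho$ on $X$ such that the identity $X\to(X,\rho)$ is $\eta$-quasisymmetric, with $\eta$ depending only on $N$ and $K$.
\end{Th}

Bounded turning is clearly necessary. Theorem \ref{geo} is due to Tukia and V\"ais\"al\"a \cite{TV} for arcs and to Bonk and Meyer \cite{BM} for trees. As in \cite{BM} and \cite{CP}, we construct the metric from weights chosen scale by scale. To handle arbitrary spaces, we first use a theorem of Mackay to fill $X$ with disjoint arcs, in such a way that a gap between two arcs can be crossed along boundedly many arcs and boundedly many much smaller gaps. We then give the arcs lengths so that later arcs create no shortcuts, while the total cost of the gaps decreases geometrically.

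\section{Preliminaries}\label{s2}

This section collects the definitions and known results that we use.

A path $\gamma$ in $\Omega$ from $x$ to $y$ is \emph{$c$-uniform} if $\ell(\gamma)\le c|x-y|$ and $\ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le c\,d(z)$ for all $z\in\gamma$. The domain is \emph{$c$-uniform} if every pair of points is joined by such a path. A $c$-uniform path is a $c$-cigar. On a $K$-cigar from $x$ to $y$ we have
\begin{equation}\label{deep}
d(z)\ge \frac{d(x)\wedge d(y)}{2K}.
\end{equation}
This is the triangle inequality if $z$ is within $(d(x)\wedge d(y))/2$ of an endpoint, and follows from \eqref{cig} otherwise.

A space is \emph{$N$-doubling} if each ball is covered by $N$ balls of half the radius. Complete doubling spaces are proper.

Let $\eta$ be a homeomorphism of $[0,\infty)$; we may always assume $\eta(1)\ge1$. A homeomorphism $x\mapsto x'$ is \emph{$\eta$-quasisymmetric}, respectively \emph{$\eta$-quasim\"obius}, if
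\[
\frac{|x'-y'|}{|x'-z'|}\le\eta\Big(\frac{|x-y|}{|x-z|}\Big),\quad\text{resp.}\quad
\frac{|x'-y'||z'-w'|}{|x'-z'||y'-w'|}\le\eta\Big(\frac{|x-y||z-w|}{|x-z||y-w|}\Big),
\]
whenever the denominators are nonzero. Both classes are closed under inverses. Quasisymmetric maps are quasim\"obius and preserve doubling, quantitatively, and they preserve completeness. A quasim\"obius map between bounded spaces is quasisymmetric. See \cite{V1} and \cite[Chapter 10]{H}.

Let $\hat\p\Omega$ be $\p\Omega$ if $\Omega$ is bounded and $\p\Omega\cup\{\infty\}$ otherwise. The next lemma is standard.

\begin{Le}\label{bdry}
Let $f:\Omega_1\to\Omega_2$ be a quasim\"obius homeomorphism of domains. If $a_n\in\Omega_1$ tends to a point of $\hat\p\Omega_1$, then a subsequence of $f(a_n)$ tends to a point of $\hat\p\Omega_2$. If $R(\Omega_2)=\infty$, then $f$ is quasisymmetric.
\end{Le}

\begin{proof}
Fix $u\ne v$ in $\Omega_1$. The cross ratio $\frac{|a_n-a_m||u-v|}{|a_n-u||a_m-v|}$ tends to $0$ as $n,m\to\infty$, hence so does that of the image points. Thus any bounded subsequence of $f(a_n)$ is Cauchy. Its limit is not in $\Omega_2$, because $f^{-1}$ is continuous. This proves the first claim.

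If $R(\Omega_2)=\infty$, then $\hat\p\Omega_2$ is one point. Suppose $\Omega_1$ is unbounded, and take $a_n\to a\in\p\Omega_1$ and $b_n\to\infty$. Then $\frac{|a_n-b_n||u-v|}{|a_n-u||b_n-v|}$ has a positive limit, while the image cross ratio tends to $0$ along a subsequence. This is impossible, so both domains are bounded.
\end{proof}

\begin{Th}[Mackay \cite{Ma}, following Tukia]\label{mackay}
Let $X$ be complete, $N$-doubling and of $K$-bounded turning. There is $\Lambda=\Lambda(N,K)\ge2$ with the following property. For every arc $\beta$ and every $r>0$ there is an arc $\alpha$ with the same endpoints, contained in the closed $r$-neighborhood of $\beta$, such that $\diam\alpha[x,y]\le\Lambda|x-y|$ whenever $x,y\in\alpha$ and $|x-y|\le r/\Lambda$.
\end{Th}

We call $\alpha$ an \emph{$r$-straightening} of $\beta$.

\begin{Th}[Vol'berg--Konyagin \cite{VK}; see {\cite[Chapter 13]{H}}]\label{vk}
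A compact $N$-doubling space carries a Borel probability measure $\nu$ with $\nu(B(z,2r))\le C(N)\,\nu(B(z,r))$ for all $z$ and $r>0$.
\end{Th}

\section{Cigars and uniform curves}\label{s3}

In this section we study images of cigars, and give two ways of passing from cigars to uniform curves. The letter $C$ denotes constants that depend only on the data of the statement and may change from line to line.

\begin{Le}\label{straight}
In a $c$-uniform domain, any two distinct points $x,y$ are joined by a $C$-cigar $\gamma$ with
\[
\ell(\gamma[x,z])\le C|z-x|,\qquad \ell(\gamma[z,y])\le C|z-y|\qquad(z\in\gamma),
\]
where $C=C(c)$.
\end{Le}

\begin{proof}
Let $\gamma_0$ be a $c$-uniform path from $x$ to $y$. Put $L=|x-y|$, $a=(d(x)\wedge L)/(8c)$ and $b=(d(y)\wedge L)/(8c)$. Let $u$ be the last point of $\gamma_0$ with $|u-x|=a$, and $v$ the first point after $u$ with $|v-y|=b$.

Let $z\in\gamma_0[u,v]$, so that $|z-x|\ge a$. We claim that $\ell(\gamma_0[x,z])\le10c^3|z-x|$. If $d(x)\ge L$, then $\ell(\gamma_0)\le8c^2a$ and the claim holds. Otherwise $d(z)\le d(x)+|z-x|\le9c|z-x|$, so one of $\gamma_0[x,z]$, $\gamma_0[z,y]$ has length at most $9c^2|z-x|$. If it is the second, then $L\le10c^2|z-x|$, and the claim follows from $\ell(\gamma_0)\le cL$.

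Starting at $u$, follow a $c$-uniform path to $x$ until the distance to $x$ is first halved. Repeat from the new point with a new path, and so on. This gives a path $\beta$ from $u$ to $x$ with $\ell(\beta)\le2ca=(d(x)\wedge L)/4$ and $\ell(\beta[z,x])\le4c|z-x|$ for $z\in\beta$. On $\beta$ we have $d(z)\ge|z-x|$ and $|z-y|\ge3L/4$.

The same arguments apply at $y$. Replacing $\gamma_0[x,u]$ and $\gamma_0[v,y]$ by the new paths gives $\gamma$.
\end{proof}

From now on primes denote images under $f$.

\begin{Le}\label{image}
Let $f:\Omega_1\to\Omega_2$ be an $\eta$-quasim\"obius homeomorphism of domains, and $\gamma$ a $K$-cigar from $x$ to $y\ne x$. There is $C=C(K,\eta)$ such that $f(\gamma)$ satisfies \eqref{cig} with constant $C$. It also satisfies \eqref{turn} with constant $C$ if $\Omega_2$ is unbounded or if $|x'-y'|\le C^{-1}\diam\p\Omega_2$.
\end{Le}

\begin{proof}
For $z\in\gamma$ and $a\in\p\Omega_1$,
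\[
|z-x||a-y|\le|z-x||z-a|+|z-x||z-y|\le(K+K^2)|z-a||x-y|.
\]
The resulting inequality also holds for $a=\infty$, with the two factors containing $a$ omitted. Approximate a point $q\in\hat\p\Omega_2$ from within $\Omega_2$ and apply Lemma \ref{bdry} to $f^{-1}$. With $L=|x'-y'|$ and $C_0=\eta(K+K^2)$ we get in the limit
\begin{equation}\label{mob}
|z'-x'||q-y'|\le C_0L|z'-q|.
\end{equation}

Let $q\in\p\Omega_2$. If $|q-y'|\le|z'-y'|/2$, then $|z'-q|\ge|z'-y'|/2$. Otherwise \eqref{mob} gives
\[
|z'-q|\ge\frac{|z'-x'||z'-y'|}{2C_0L}\ge\frac{|z'-x'|\wedge|z'-y'|}{4C_0}.
\]
This proves \eqref{cig}. If $\Omega_2$ is unbounded, $q=\infty$ gives $|z'-x'|\le C_0L$. If $6C_0L\le\diam\p\Omega_2$, choose $q\in\p\Omega_2$ with $|q-y'|\ge2C_0L$. Inserting $|z'-q|\le|z'-x'|+2|q-y'|$ in \eqref{mob} gives $|z'-x'|\le4C_0L$.
\end{proof}

\begin{Le}\label{rect}
Assume the hypotheses of Theorem \ref{main}. Let $\gamma$ be the path from $x$ to $y$ in $\Omega_1$ given by Lemma \ref{straight}. If $\diam f(\gamma)\le K|x'-y'|$, then $x'$ and $y'$ are joined by a $C$-uniform path, with $C=C(K,\eta,c_1,c_2,\lambda)$.
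\end{Le}

\begin{proof}
Let $l=\ell(\gamma)$. For $t\in\mathbb R$ let $z(t)$ be the point of $\gamma$ with arclength parameter $s(t)=le^t/(1+e^t)$. Since $s(u)-s(t)=(e^{u-t}-1)s(t)(l-s(u))/l$, Lemma \ref{straight} gives
\begin{equation}\label{two}
\frac{|z(t)-z(u)||x-y|}{|z(t)-x||z(u)-y|}\le C|e^{u-t}-1|,\qquad
\frac{|z(t)-x||z(u)-y|}{|z(t)-y||z(u)-x|}\le Ce^{t-u}.
\end{equation}
Put $w(t)=f(z(t))$, $L=|x'-y'|$, and
\[
T(t)=\frac{|w(t)-x'|}{|w(t)-y'|},\qquad h(t)=|w(t)-x'|\wedge|w(t)-y'|.
\]
By \eqref{two}, $T(t)\le\eta(Ce^{t-u})T(u)$. Choose $m>0$ with $\eta(Ce^{-m})\le1/2$. Iterating, we get $T(t)\le C2^{(t-u)/m}T(u)$ for $t\le u$. Choose $t_0$ with $T(t_0)=1$. The larger of $|w(t)-x'|$ and $|w(t)-y'|$ lies in $[L/2,KL]$, so $h$ is comparable to $LT$ on $(-\infty,t_0]$ and to $L/T$ on $[t_0,\infty)$. Hence
\begin{equation}\label{decay}
h(t)\le C2^{-|t-u|/m}h(u)\quad\text{when $u$ lies between $t$ and $t_0$.}
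\end{equation}

Let $|t-u|=\tau\le1$. The first inequality in \eqref{two}, used also with $t$ and $u$ interchanged, gives $|w(t)-w(u)|\le K\eta(C\tau)h(t)$. By Lemma \ref{image}, $h(t)\le Cd(w(t))$. So we can fix $\tau>0$, depending only on the data, such that
\[
|w(t)-w(u)|\le\frac{\lambda}{2c_2}\big(h(t)\wedge d(w(t))\big).
\]
Put $t_i=t_0+i\tau$ for $i\in\mathbb Z$. Join $w(t_i)$ to $w(t_{i+1})$ by a path $\beta_i$ in $\Omega_2$ of length at most $\frac12(h(t_i)\wedge d(w(t_i)))$. Then $d\ge h(t_i)/C$ on $\beta_i$. By \eqref{decay}, $\sum_{j\le i}\ell(\beta_j)\le Ch(t_i)$ for $i\le0$, and $\sum_{j\ge i}\ell(\beta_j)\le Ch(t_i)$ for $i\ge0$. As $h(t_0)\le KL$, the $\beta_i$ together with $x'$ and $y'$ form a $C$-uniform path.
\end{proof}

The last lemma is the packing argument familiar from Euclidean domains (\cite{M}, \cite{V2}).

\begin{Le}\label{pack}
If $\Omega$ is weakly $K$-uniform and $\overline\Omega$ is geodesic and $N$-doubling, then $\Omega$ is $C(N,K)$-uniform.
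\end{Le}

\begin{proof}
On a $K$-cigar from $x$ to $y$ choose points $u_i$, $i\in\mathbb Z$, with $|u_i-x|=2^i|u_i-y|$. Put $s_i=2^{-|i|}|x-y|$. Then $d(u_i)\ge s_i/(2K)$ and $|u_i-u_{i+1}|\le Cs_i$. A $K$-cigar from $u_i$ to $u_{i+1}$ has diameter at most $Cs_i$, and $d\ge s_i/(8K^2)$ on it by \eqref{deep}. On this cigar take a shortest sequence from $u_i$ to $u_{i+1}$ with steps at most $s_i/(16K^2)$. Nonconsecutive terms are more than $s_i/(16K^2)$ apart, so there are at most $C$ terms. Joining them by geodesics gives a path of length at most $Cs_i$ on which $d\ge s_i/(16K^2)$. These paths together with $x$ and $y$ form a $C$-uniform path.
\end{proof}

\section{Construction of a geodesic metric}\label{s4}

In this section $X$ is as in Theorem \ref{geo}, with $\diam X\ge3$. The constants $C,\Lambda,M,P,\theta$ depend only on $N$ and $K$. We shall choose, in this order and in terms of $N$ and $K$ only,
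\[
\text{a large number }A,\qquad \eps=\frac{e^{-AM}}{2M},\qquad\text{a large integer }b.
\]
A constant $C_A$ may depend on $A$, but not on $b$. Put $r_n=b^{-2n}$ for $n\ge0$.

We first construct families of arcs $\A_0\subset\A_1\subset\cdots$. Let $\Gamma_n$ be the union of the arcs in $\A_n$. An \emph{$n$-jump} is a move between two points of $\Gamma_n$ at distance at most $11r_n$. An \emph{$n$-route} is a finite succession of moves, each of which is an $n$-jump or a \emph{slide} along a subarc of a member of $\A_n$.

\begin{Le}\label{arcs}
There is $M\ge1$ such that for every $b\ge10$ the families $\A_n$ can be chosen with these properties.\newline
(1) The arcs in $\A_n$ have diameter at least $r_n$ and mutual distances at least $r_n$. Every point of $X$ is within $5r_n$ of $\Gamma_n$.\newline
(2) If $x,y\in\alpha\in\A_n$ and $|x-y|\le r_n/\Lambda$, then $\diam\alpha[x,y]\le\Lambda|x-y|$.\newline
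(3) The endpoints $x,y$ of any $n$-jump are joined by an $(n+1)$-route that has at most $M$ moves and lies in $B(x,Mr_n)$.
\end{Le}

\begin{proof}
The last requirement in (1) can always be met by adding arcs. Indeed, take a maximal $5r_n$-separated set among the points at distance at least $5r_n$ from the existing arcs. For each point $z$ of this set, add an $r_n$-straightening of an arc in $\overline B(z,r_n)$ from $z$ to a point at distance $r_n$. The rest of (1) and (2) is preserved. Starting from the empty family, this gives $\A_0$.

Suppose $\A_n$ is given, and put $r=r_{n+1}$. Let $V$ be a maximal $r_n/(2\Lambda)$-separated subset of $\Gamma_n$. For $v\in V$ let $S_v$ be the smallest subarc containing $\Gamma_n\cap\overline B(v,r_n/(2\Lambda))$. These subarcs cover $\Gamma_n$ and have diameter at most $r_n$. The $S_v$, and the new arcs added below, are called \emph{pieces}.

For distinct $v,w\in V$ with $|v-w|\le12r_n$, choose an arc from $v$ to $w$ of diameter at most $12Kr_n$, called a \emph{link}. By doubling there is an integer $C_0=C_0(N,K)$ such that each link is within $r_n$ of at most $C_0$ links, itself included, and of at most $C_0$ of the $S_v$. Divide the links into $C_0$ classes so that links in one class are more than $r_n$ apart. We treat the classes in turn.

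Let $\beta:[0,1]\to X$ be a link from $v$ to $w$ in the current class. Suppose that at most $m$ existing pieces are within $2r$ of $\beta$. Mark $S_v$, and repeat the following step until $S_w$ is marked.

\begin{quote}
Let $t$ be the last time at which $\beta$ is within $2r$ of a marked piece. Let $u$ be the first time in $[t,1]$ at which $\beta$ is within $2r$ of an unmarked piece, and let $S$ be such a piece. If $|\beta(t)-\beta(u)|\ge r$, add an $r$-straightening of $\beta([t,u])$ as a new piece and mark it. In either case, then mark $S$.
\end{quote}

The time $u$ exists since $\beta(1)\in S_w$. When an arc is added, $\beta([t,u])$ has distance at least $2r$ from all existing pieces. So the new arc has distance at least $r$ from them, and its diameter is at least $r$. Each step marks one more of the pieces that were initially within $2r$ of $\beta$, so there are at most $m$ steps. Every marked piece other than $S_v$ is within $5r$ of a piece marked earlier. Thus $S_v$ and $S_w$ are joined by a sequence of at most $2m$ pieces, all within $2r$ of $\beta$, with consecutive pieces within $5r$ of each other. The marks are now erased.

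Since $3r<r_n$, links in the same class do not interfere. If the bound $m$ holds for all links before a class is treated, then $(1+C_0)m$ is a bound afterwards. Hence $m\le C_0(1+C_0)^{C_0}$ throughout, independently of $b$.

Let $\A_{n+1}$ consist of $\A_n$, the new pieces, and further arcs added as in the first paragraph. Then (1) and (2) hold. If $x,y$ are the endpoints of an $n$-jump, there are $v,w\in V$ with $x\in S_v$, $y\in S_w$ and $|v-w|\le12r_n$. If $v=w$, one slide suffices. Otherwise the above sequence of pieces gives (3).
\end{proof}

By (1) and doubling, $\A_n$ is locally finite, so $\Gamma_n$ is closed. An arc has \emph{generation} $k$ if it first appears in $\A_k$. We note the following.
\begin{equation}\label{ball}
\begin{gathered}
\text{A subarc of $\alpha\in\A_n$ of diameter at least $r_n$ contains}\\
\text{$\alpha\cap B(z,r_n/(2\Lambda))$ for one of its points $z$.}
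\end{gathered}
\end{equation}
Indeed, take $u,v$ in the subarc with $|u-v|\ge r_n$, and $z\in\alpha[u,v]$ equidistant from $u$ and $v$. By (2), the arc from $z$ to a point of $\alpha\cap B(z,r_n/(2\Lambda))$ contains neither $u$ nor $v$.

\begin{Le}\label{meas}
There are $C_1,P\ge1$ and $\theta>0$ such that each arc $\alpha$ of generation $k$ carries a finite Borel measure $\nu_\alpha$ without atoms, with these properties. Subarcs of diameter at least $r_k$ have measure at least $1$. For $z\in\alpha$ and $0<s\le t\le r_k$,
\[
C_1^{-1}\le\nu_\alpha(B(z,r_k))\le C_1,\qquad
C_1^{-1}\Big(\frac ts\Big)^\theta\le\frac{\nu_\alpha(B(z,t))}{\nu_\alpha(B(z,s))}\le C_1\Big(\frac ts\Big)^P.
\]
\end{Le}

\begin{proof}
Let $\nu$ be the measure on $\alpha$ given by Theorem \ref{vk}. It satisfies the upper bound for the ratio. For $t\le r_k$, the arc has a point at distance $t/3$ from $z$. The ball of radius $t/6$ about this point lies in $B(z,t)\setminus B(z,t/6)$ and carries a definite fraction of $\nu(B(z,t))$. Iteration gives the lower bound and the absence of atoms. Put $d\nu_\alpha(z)=C\,d\nu(z)/\nu(B(z,r_k))$. The density varies by a bounded factor on balls of radius $r_k$, so the displayed estimates follow. By \eqref{ball}, the claim about subarcs holds for a suitable $C=C(N,K)$.
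\end{proof}

We now define weights $\pi_n$ on $X$ and a measure $\mu$ on the arcs, by induction. Let $\pi_0=1$. On an arc $\alpha$ of generation $k$ let $d\mu=\pi_k\,d\nu_\alpha$. For $z\in\alpha$ write $\mu(z,s)=\mu(\alpha\cap B(z,s))$. Set
\begin{equation}\label{weight}
\pi_{n+1}(x)=\eps\pi_n(x)\wedge\inf_{z\in\Gamma_n}\mu(z,r_{n+1})\exp\Big(A+\frac{A|x-z|}{r_{n+1}}\Big).
\end{equation}
In the next two lemmas we write $r=r_{n+1}$, so that $r_n=b^2r$. We let $\bar x$ be a point of $\Gamma_n$ nearest to $x$, and $h(x)=|x-\bar x|$. We call $x$ \emph{near} if $h(x)\le br$, and \emph{far} otherwise.

\begin{Le}\label{wt}
If $A$, and then $b$, are large enough, the following hold for all $n$.\newline
(1) $0<\pi_n(x)\le e^{A|x-y|/r_n}\pi_n(y)$ for $x,y\in X$.\newline
(2) $(C_1e^A)^{-1}\pi_n(z)\le\mu(z,r_n)\le C_1e^A\pi_n(z)$ for $z\in\Gamma_n$.\newline
(3) $C_A^{-1}b^{-2P}\pi_n\le\pi_{n+1}\le\eps\pi_n$, and $\pi_{n+1}=\eps\pi_n$ at far points.\newline
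(4) $2\mu(z,60\Lambda br)\le\eps\pi_n(x)$ if $z\in\Gamma_n$ and $|x-z|\le r_n$.\newline
(5) $2\mu\big(\bar x,30\Lambda(h(x)+r)\big)\le\pi_{n+1}(x)$ if $x$ is near.
\end{Le}

\begin{proof}
Statements (1) and (2) hold for $n=0$. We assume them up to $n$, and prove (3)--(5) for $n$ and (1), (2) for $n+1$. By (1) and Lemma \ref{meas}, for $z\in\Gamma_n$ and $0<s\le t\le r_n$,
\begin{equation}\label{dbl}
C_1^{-1}e^{-2At/r_n}\Big(\frac ts\Big)^\theta\le\frac{\mu(z,t)}{\mu(z,s)}\le C_1e^{2At/r_n}\Big(\frac ts\Big)^P.
\end{equation}
Together with (1) and (2), this bounds the left side of (4) by $C_Ab^{-\theta}\pi_n(x)$. So (4) holds for large $b$.

In the same way, the term indexed by $z$ in \eqref{weight} is at least
\[
C_A^{-1}b^{-2P}e^{A|x-z|/r}\pi_n(z)\ge C_A^{-1}b^{-2P}e^{A|x-z|/(2r)}\pi_n(x).
\]
For large $b$ this exceeds $\pi_n(x)$ whenever $|x-z|>br$. This gives (3). It also gives (1) for $n+1$, since $\log\pi_{n+1}$ is a finite-valued infimum of $A/r$-Lipschitz functions.

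Let $x$ be near. By (4), the left side of (5) is at most $\eps\pi_n(x)$. It remains to compare it with the terms in \eqref{weight} for which $|x-z|\le br$. Such a $z$ lies on the same arc as $\bar x$. Put $t=1+|x-z|/r$. Then $B(\bar x,30\Lambda(h(x)+r))\subset B(z,32\Lambda tr)$, and $32\Lambda tr\le r_n/A$ for large $b$. By \eqref{dbl}, the left side of (5) is at most $2C_1e^2(32\Lambda t)^P\mu(z,r)$. Thus (5) holds if $A\ge1$ is chosen so that
\[
2C_1e^2(32\Lambda t)^P\le e^{At}\quad\text{for all }t\ge1.
\]
This choice depends only on $N$ and $K$.

Finally consider (2) for $n+1$. On arcs of generation $n+1$ it follows from (1) and Lemma \ref{meas}. For $z\in\Gamma_n$, (5) and \eqref{weight} give $\mu(z,r)\le\pi_{n+1}(z)\le e^A\mu(z,r)$.
\end{proof}

In an $n$-route, let a jump from $x$ to $y$ \emph{cost} $\pi_n(x)+\pi_n(y)$, and let a slide cost the $\mu$-measure of its subarc. For $x,y\in\Gamma_n$ let $\rho_n(x,y)$ be the infimum of the total costs of $n$-routes from $x$ to $y$. Consecutive slides can be merged without increasing the cost, and we always do so. By Lemma \ref{arcs},
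\begin{equation}\label{slide}
\rho_n(u,v)\le\mu(u,\Lambda s)\quad\text{if }u,v\in\Gamma_n\text{ and }|u-v|<s\le r_n/\Lambda.
\end{equation}

Consider a $k$-route from $x$ to $y$ that slides only on arcs of generation $k$. Its \emph{trace} is the sequence $z_1,\dots,z_m$ obtained as follows, in the order of the route. For each jump, list both endpoints. Cut each slide into successive subarcs of diameter $r_k$ and a remainder of smaller diameter. From each of these subarcs, but not from the remainder, list a point where $\pi_k$ is minimal. By Lemma \ref{meas},
\begin{equation}\label{trace}
\sum_i\pi_k(z_i)\le\text{cost},\qquad|z_i-z_{i+1}|\le11r_k,\qquad|x-z_1|,\ |y-z_m|\le2r_k.
\end{equation}
If the trace is empty, then $|x-y|\le r_k$.

The next lemma says that new arcs create no shortcuts.

\begin{Le}\label{mono}
Let $b$ be large enough. If $x,y\in\Gamma_{n+1}$ and $\rho_{n+1}(x,y)<t$, then there are $x^*,y^*\in\Gamma_n$ with $|x-x^*|,|y-y^*|\le6r_n$ and $\rho_n(x^*,y^*)<t$. One can take $x^*=x$ if $x\in\Gamma_n$, and $y^*=y$ if $y\in\Gamma_n$.
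\end{Le}

\begin{proof}
We bound $\rho_n(x^*,y^*)$ by the cost of a given $(n+1)$-route. Slides on arcs of $\A_n$ are moves of $n$-routes, with the same cost. We keep them and treat the remaining parts separately. So we may assume that the route is nonempty and slides only on arcs of generation $n+1$. Let $z_1,\dots,z_m$ be its trace. If $x\in\Gamma_n$, the first move is a jump, so $z_1=x$ is near. The same applies to $y$.

A \emph{run} is a maximal string of consecutive far points in the trace. It is \emph{short} if it has at most $b$ points, and \emph{long} otherwise. If the trace begins or ends with a short run, delete that run. If no point is left, then $|x-y|\le(11b+4)r\le r_n$, and we take $x^*=y^*=\bar x$. Otherwise let $x^*$ and $y^*$ be the projections $\bar z_i$ of the first and last remaining points. They are within $6r_n$ of $x$ and $y$. We travel from $x^*$ to $y^*$ through points $\bar z_i$, using three estimates.

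\smallskip
\noindent{\bf Steps with a near endpoint.} If $z_i$ is near, then $|\bar z_i-\bar z_{i\pm1}|\le2h(z_i)+22r$. By \eqref{slide} and Lemma \ref{wt} (5),
\[
\rho_n(\bar z_i,\bar z_{i\pm1})\le\tfrac12\pi_{n+1}(z_i).
\]

\noindent{\bf Short runs.} A remaining short run $z_i,\dots,z_j$ has a near point on each side. So $h(z_i),h(z_j)\le(b+11)r$, and $|\bar z_i-\bar z_j|\le(13b+22)r<60br$. By \eqref{slide} and Lemma \ref{wt} (3), (4),
\[
\rho_n(\bar z_i,\bar z_j)\le\eps\pi_n(z_i)=\pi_{n+1}(z_i).
\]

\noindent{\bf Long runs.} Divide the steps of a long run into blocks $z_i,\dots,z_j$ with $b\le j-i\le2b$. A block has diameter at most $22br\le r_n$. Hence $\bar z_i,\bar z_j$ are the endpoints of an $n$-jump, and both are within $6r_n$ of every point of the block. If $b\eps\ge2e^{6A}$, then Lemma \ref{wt} (1), (3) give
\[
\rho_n(\bar z_i,\bar z_j)\le2e^{6A}\min_{i\le l<j}\pi_n(z_l)\le\sum_{i\le l<j}\pi_{n+1}(z_l).
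\]

Each near point is used for at most two steps. Adding the estimates, we get $\rho_n(x^*,y^*)\le\sum_i\pi_{n+1}(z_i)$, and \eqref{trace} completes the proof.
\end{proof}

We now fix $b$, and from here on allow $C$ to depend on $A$ and $b$. By Lemma \ref{mono}, $\rho_n\le\rho_{n+1}$ on $\Gamma_n$. So $\rho=\lim\rho_n$ exists, a priori in $[0,\infty]$, on the dense set $\Gamma=\bigcup\Gamma_n$. It is symmetric and satisfies the triangle inequality.

\begin{Le}\label{est}
Let $x,y\in\Gamma$ and $n\ge0$.\newline
(1) If $|x-y|<4r_n$, then $\rho(x,y)\le C\pi_n(x)$.\newline
(2) If $|x-y|>r_n$, then $\rho(x,y)\ge\pi_n(x)/C$.
\end{Le}

\begin{proof}
(1) Let $u,v$ be the endpoints of an $n$-jump. Cover $\Gamma_{n+1}\cap B(u,Mr_n)$ by at most $C$ balls of radius $r_{n+1}$ centered in this set. Each of them meets only one arc of $\A_{n+1}$. By Lemma \ref{wt} (1)--(3), the slides in the route of Lemma \ref{arcs} (3) therefore cost at most $C_2\pi_n(u)$ in total. We may assume $C_2\ge1+e^{11A}$. We claim that
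\[
\rho_k(u,v)\le2C_2\pi_n(u)\quad\text{for all }k\ge n.
\]
We use induction on $k-n$, for all $n$ and all $n$-jumps at once. For $k=n$, use the jump itself. For $k>n$, apply the induction hypothesis to the $(n+1)$-jumps of the route. Since $\pi_{n+1}\le\eps e^{AM}\pi_n(u)$ on $B(u,Mr_n)$, we get
\[
\rho_k(u,v)\le C_2\pi_n(u)+M\cdot2C_2\,\eps e^{AM}\pi_n(u)=2C_2\pi_n(u).
\]
This proves the claim, and hence the same bound for $\rho(u,v)$.

Next let $u,v\in\Gamma_{n+1}$ with $|u-v|\le20r_n$. Join them by a path of diameter at most $20Kr_n$. Choose points along it with steps at most $r_{n+1}$, and move them to nearest points of $\Gamma_{n+1}$. This gives a sequence of $(n+1)$-jumps from $u$ to $v$. By doubling, a shortest subsequence of points that still forms a sequence of $(n+1)$-jumps from $u$ to $v$ has at most $C$ terms. Thus $\rho(u,v)\le C\pi_n(u)$.

Finally let $x_k,y_k$ be points of $\Gamma_k$ nearest to $x,y$. For large $k$ they equal $x,y$. Since $|x_k-x_{k+1}|\le10r_k$ and $\eps\le1/2$,
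\[
\rho(x,x_n)\le C\sum_{k\ge n}\pi_k(x)\le C\pi_n(x).
\]
The same holds for $y$, and $|x_n-y_n|\le14r_n$. This proves (1).

(2) Let $t>\rho(x,y)$. Repeated use of Lemma \ref{mono} gives points $x^*,y^*\in\Gamma_{n+1}$, within $7r_{n+1}$ of $x,y$, that are joined by an $(n+1)$-route of cost less than $t$. The point $y^*$ lies outside $B=\overline B(x^*,r_{n+1})$. So the route either jumps from a point of $B$, or slides over a subarc contained in $B$ of diameter at least $r_{n+1}$. By Lemma \ref{wt} (1), (2), \eqref{ball} and \eqref{dbl}, in both cases $t\ge\pi_{n+1}(x)/C$. Now use Lemma \ref{wt} (3).
\end{proof}

\section{Proof of the main results}\label{s5}

\noindent{\bf Proof of Theorem \ref{main}.}
If $\Omega_2$ is unbounded, apply Lemmas \ref{image} and \ref{rect}. If $R=\infty$, then $f$ is quasisymmetric by Lemma \ref{bdry}. It then preserves \eqref{turn} up to a change of constant, and Lemma \ref{rect} again applies to all pairs of points.

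Now assume $0<\delta=\diam\p\Omega_2\le D=\diam\Omega_2<\infty$. All points below lie in $\Omega_2$. By Lemmas \ref{image} and \ref{rect} there is $\kappa\in(0,1]$, depending only on the data, such that:\newline
(a) if $|x-y|\le\kappa\delta$, then $x,y$ are joined by a $C$-uniform path;\newline
(b) if $|x-y|\ge D/K$, then $x,y$ are joined by a uniform path whose constant depends only on $K$ and the data.

Apply (b) to two points at distance at least $D/2$. The midpoint $w$ of the resulting path has $d(w)\ge D/C$. Every $x$ is joined to $w$ by a path $\sigma_x$ with
\begin{equation}\label{john}
\ell(\sigma_x)\le CD,\qquad\ell(\sigma_x[x,z])\le Cd(z)\quad(z\in\sigma_x).
\end{equation}
Indeed, if $|x-w|\le\lambda d(w)/(2c_2)$, take a path of length at most $d(w)/2$. Otherwise take the path given by (b). At its points within $d(w)/2$ of $w$ we have $d(z)\ge D/C$. At its other points $\ell(\sigma_x[x,z])\le C\ell(\sigma_x[z,w])$, and uniformity gives \eqref{john}.

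By (a) it remains to consider $x,y$ with $L=|x-y|>\kappa\delta$. The union of $\sigma_x$ and $\sigma_y$ is a $CD/L$-uniform path. Since $D/L\le R/\kappa$, this proves (1).

Suppose that $\Omega_2$ is $Q$-quasiconvex, and put $s=\kappa\delta/3$. There are points $x=x_0,\dots,x_n=y$ with steps at most $s$ and $n\le CQL/\delta$. Let $\sigma_i$ be the initial part of $\sigma_{x_i}$ of length $s$, or all of $\sigma_{x_i}$ if it is shorter. Its endpoint $w_i$ satisfies $d(w_i)\ge\delta/C$, and $|w_i-w_{i+1}|\le\kappa\delta$. By (a) and \eqref{deep}, $w_i$ and $w_{i+1}$ are joined by a path of length at most $C\delta$ on which $d\ge\delta/C$. These paths, together with $\sigma_0$ and $\sigma_n$, form a path from $x$ to $y$ of length at most $CQL$. By \eqref{john} it is $CQL/\delta$-uniform. The better of our two paths has constant at most
\[
C\Big(\frac DL\wedge\frac{QL}{\delta}\Big)\le C\sqrt{QR}.
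\]
This proves (2).\qed

\medskip
\noindent{\bf Proof of Theorem \ref{geo}.}
First let $\diam X\ge3$, and let $\rho$ be as in Section \ref{s4}. The $\pi_n$ are continuous, $\pi_n\le2^{-n}$, and $X$ is connected. So by Lemma \ref{est}, $\rho$ is finite and extends continuously to a metric on $X$. The extension satisfies the same estimates and induces the original topology. If $4r_{n+1}\le|x-y|<4r_n$, then $\rho(x,y)$ is comparable to $\pi_n(x)$. Since $\pi_n/C\le\pi_{n+1}\le\pi_n/2$, the identity is $\eta$-quasisymmetric on every set of diameter at most $3$, with $\eta$ depending only on $N$ and $K$.

We show that $\rho$ is geodesic. Using Lemma \ref{mono} down to level $0$, and then \eqref{trace} with $\pi_0=1$, we get
\begin{equation}\label{proper}
|u-v|\le C(1+\rho_k(u,v))\qquad(u,v\in\Gamma_k).
\end{equation}
In particular $(X,\rho)$ is proper. Let $x,y\in\Gamma$. A $k$-jump costs at most $2^{1-k}$, and $\mu$ has no atoms. So for large $k$, a nearly optimal $k$-route contains a point $z_k$ with
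\[
\rho_k(x,z_k),\ \rho_k(z_k,y)\le\tfrac12\rho(x,y)+2^{2-k}.
\]
By \eqref{proper}, a subsequence of $z_k$ converges to some $z$. For $w\in\Gamma$ and large $k$ we have $\rho_k(x,w)\le\rho_k(x,z_k)+\rho(z_k,w)$. Letting $k\to\infty$ and then $w\to z$ gives $\rho(x,z)\le\rho(x,y)/2$. Similarly $\rho(z,y)\le\rho(x,y)/2$, so $z$ is a midpoint. By density and properness all pairs in $X$ have midpoints. Hence $(X,\rho)$ is geodesic.

If $X$ is bounded and not a point, rescale so that $\diam X=3$, and we are done. If $X$ is unbounded, apply the above to the metrics $|x-y|/j$, $j\ge1$. Normalize the resulting geodesic metrics $\rho^j$ so that two fixed points have distance $1$. On each bounded set the identity is $\eta$-quasisymmetric to $\rho^j$ for all large $j$. By the Arzel\`a--Ascoli theorem, a subsequence of $\rho^j$ converges locally uniformly to a metric $\rho$ for which the identity is $\eta$-quasisymmetric. In particular $\rho$ is complete. Fix $T>1$ with $\eta(1/T)<1$, and let $x\ne y$. For large $j$, every $z$ with $|x-z|=T|x-y|$ satisfies $\rho^j(x,z)>\rho^j(x,y)$. So the $\rho^j$-geodesics from $x$ to $y$ stay in $B(x,T|x-y|)$, and their midpoints subconverge to a $\rho$-midpoint. Hence $\rho$ is geodesic.\qed

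\medskip
\noindent{\bf Proof of Theorem \ref{conv}.}
(1) Let $f:\Omega_1\to\Omega_2$ be quasim\"obius, with $\Omega_1$ weakly $K$-uniform. By Lemma \ref{image}, images of $K$-cigars satisfy \eqref{cig} with a fixed constant $C$. If $R=R(\Omega_2)<\infty$, they satisfy \eqref{turn} with constant $CR$, because $\diam\Omega_2\le CR|x'-y'|$ for the pairs not covered by that lemma. If $R=\infty$, then $f$ is quasisymmetric by Lemma \ref{bdry}. For an $\eta$-quasisymmetric $f$, the images satisfy \eqref{turn} with constant $2\eta(K)$. This proves (1), and shows that it is quantitative for quasisymmetric maps.

(2) Given distinct $x,y\in\overline\Omega$, choose $x_i,y_i\in\Omega$ within $2^{-i}|x-y|$ of $x,y$. Joining consecutive terms of $\dots,x_2,x_1,y_1,y_2,\dots$ by $K$-cigars shows that $\overline\Omega$ has bounded turning, with a constant depending only on $K$. It is also complete and doubling. Let $\rho$ be the metric on $\overline\Omega$ given by Theorem \ref{geo}. Then $(\overline\Omega,\rho)$ is geodesic and doubling, and $(\Omega,\rho)$ is weakly uniform, with constants depending only on $N$ and $K$. Lemma \ref{pack} completes the proof.

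The last assertion follows from (1) and (2), since uniform domains are weakly uniform.\qed

\section{Examples and an open question}\label{s6}

We show that the bounds in Theorem \ref{main} are sharp and that Theorem \ref{conv} needs doubling. In this section $C$ denotes absolute constants.

\begin{Ex}\label{ex1}
Let $R\ge4$ and $1\le Q\le R$. Put $s=\sqrt{R/Q}$ and $t=\sqrt{QR}$, so that $1\le s\le t\le R$. Let $\Omega\subset\mathbb C$ consist of the interval $(0,2)$ and the points $re^{i\phi}$ that satisfy one of the conditions
\[
\begin{array}{ll}
|\phi|\le\pi/4,\ r\in\{1,R\};\qquad&|\phi|=\pi/4,\ 1\le r\le R;\\[2pt]
\pi/4\le|\phi|\le\pi/2,\ r=t;\qquad&|\phi|=\pi/2,\ s\le r\le t.
\end{array}
\]
Let $\Omega^*=\{1/z:z\in\Omega\}$. We regard both sets as domains in their closures, with the Euclidean metric. Then $\p\Omega=\{0,2\}$, $R/2\le R(\Omega)\le R$, and $\p\Omega^*=\{1/2\}$. The map $z\mapsto1/z$ preserves cross ratios.

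In either domain, two points with $|z-w|\le|z|/100$ are joined by a path of length at most $C|z-w|$. Either they lie on one circular arc, or we move each along its circle to the ray $\phi\in\frac\pi4\mathbb Z$ between them and join them along that ray. Since $d(z)\le|z|$ in $\Omega$, it follows that $\Omega$ is $(1/300,C)$-quasiconvex. Each $z\in\Omega\setminus(0,1)$ is joined to $1$ by a path of length at most $CQ|z|$, because $t=Qs$. Each $z\in\Omega^*$ is joined to $1/R$ by a path of length at most $C|z|$. These paths, with the segment $(0,1]$, handle the remaining pairs. So $\Omega$ is $CQ$-quasiconvex and $\Omega^*$ is $C$-quasiconvex.

The domain $\Omega^*$ is the union of the ray $(1/2,\infty)$ and a compact set $E$ that meets this ray only at $1$. The total length of $E$ is at most $C$, and $d\ge1/4$ on $E$. Hence shortest paths in $\Omega^*$ are $C$-uniform. Thus $\Omega^*\to\Omega$ satisfies the hypotheses of Theorem \ref{main} with absolute data.

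A $c$-uniform path in $\Omega$ from $is$ to $-is$ must pass through $R$ or through $1$. In the first case its length is at least $2R$, so $c\ge R/s=t$. In the second case the parts on both sides of $1$ have length at least $t-1\ge t/2$, while $d(1)=1$. In both cases
\[
c\ge\tfrac12\sqrt{QR}.
\]
So Theorem \ref{main} (2) is sharp, and $Q=R$ shows that (1) is sharp.

Taking $Q=1$ and $R\to\infty$ gives bounded $C$-quasiconvex domains, M\"obius equivalent to $C$-uniform domains, whose uniformity constants tend to infinity. This answers the first question of \cite{X}. The second question is the special case of the metric inversion at a boundary point $p$, when the boundary has at least two points. For $p=0$ the inverted metric on $\Omega$ is $|z-w|/(|z||w|)$, which makes it isometric to $\Omega^*$. So that question has a negative answer too.

Finally, still with $Q=1$, consider $\Omega\cup\{2\}$. It is $C$-quasiconvex, its boundary is $\{0\}$, and the same lower bound holds. Its image under $z\mapsto1/(1+z)$ is $g(E\cup[1/2,1])\cup[1/2,1)$, where $g(w)=w/(1+w)$. The map $g$ is $C$-bilipschitz on $E\cup[1/2,1]$ and sends this set into $\{\operatorname{Re}\le1/2\}$. So the image is $C$-uniform, as before. Hence there is no bound in Theorem \ref{main} when $R(\Omega_2)=\infty$.
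\end{Ex}

\begin{Ex}\label{ex2}
The function $\varphi(t)=1/\log(e^2/t)$, with $\varphi(0)=0$, is increasing and concave on $[0,1]$. Give $[0,1]$ the metric $\varphi(|x-y|)$, and let $\Omega=(0,1)$. Then $\Omega$ is weakly $1$-uniform, and no nondegenerate subinterval is doubling. Suppose $\Omega$ were quasim\"obius to a uniform domain. That domain would be a quasiconvex open arc, so its compact subarcs would be bilipschitz to Euclidean intervals. Then $[1/3,2/3]\subset\Omega$ would be quasisymmetric to a Euclidean interval, and hence doubling. This is a contradiction.
\end{Ex}

Our results leave the following open.

\begin{question}
Is there an intrinsic description of the non-doubling domains that are quasim\"obius to uniform domains?
\end{question}

\end{document}
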